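\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[2]{\left\langle #1,#2 \right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Von Zeipel's Theorem, Asymptotics, and Improbability of Collisions: Short Proofs for Subsystems of the n-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
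\maketitle

\begin{abstract}
We give a short proof of the theorem of Duignan and Quaschner that an isolated subsystem of an $n$-body system with bounded external forces has a limiting configuration at a finite time whenever its moment of inertia has a finite limit. The proof selects a limit point with the fewest coinciding bodies and shows that, if the motion did not converge to it, a sphere would contain the midpoint of one of its chords. It needs neither Graf partitions nor any estimate of velocities.
We also shorten the proofs of the results built on this theorem: Painlev\'e's theorem for subsystems, the bound on the internal energy, the collision asymptotics, and the improbability of collisions. The last is obtained without Poincar\'e surfaces and without the asymptotics.
\end{abstract}

\section{Introduction}

A solution of the $n$-body problem can cease to exist after a finite time. One then wants to know whether the bodies have limiting positions, how fast they approach them, and how many initial conditions behave in this way. We consider these questions for masses $m_i>0$ at positions $q_i\in\R^d$ obeying
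\begin{equation}\label{eq:motion}
  m_i\ddot q_i=-\partial_{q_i}V(q)+F_i(t),\qquad
  V(q)=\sum_{i<j}\frac{Z_{ij}}{|q_i-q_j|^{\alpha}},\qquad 0<\alpha<2 .
\end{equation}
The real coefficients $Z_{ij}$ may have any signs, and the external forces $F_i$ are bounded.

For Newtonian gravity, Painlev\'e \cite{Painleve} showed that the smallest mutual distance tends to zero at a singularity. Von Zeipel's theorem \cite{vonZeipel,Sperling70,McGehee86} adds that the positions converge if they stay bounded. They need not stay bounded, by the example of Xia \cite{Xia}. The rates of approach to a collision go back to Sundman (see \cite{Wintner}), were extended to partial and perturbed collisions by Sperling \cite{Sperling70,Sperling72}, and are now usually studied in the coordinates of McGehee \cite{McGehee74,ElBialy}. Saari \cite{Saari71,Saari73} proved that collision orbits have measure zero. Fleischer and Knauf \cite{FK} did so on every energy surface, for a class of potentials that contains those in \eqref{eq:motion}.

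Duignan and Quaschner \cite{DQ} recently developed this theory for a subsystem of \eqref{eq:motion} that keeps its distance from the remaining bodies, whatever those bodies do. The theorem on which their paper rests, and which has its longest proof, is von Zeipel's theorem for such a subsystem \cite[Section~3.2]{DQ}. From it they derive a version of Painlev\'e's theorem, a bound on the internal energy, the collision asymptotics and, from these, the improbability of collisions. Their results are applied to non-collision singularities in \cite{Quaschner}.

The proofs of von Zeipel's theorem known to us all study the moment of inertia of the centres of mass of suitable clusters. McGehee's account \cite{McGehee86}, extended in \cite{BFT}, is the closest to ours. It introduces the set of limit configurations, chooses a decomposition with the \emph{fewest} clusters that occurs in this set, and estimates the moment of inertia of the cluster centres during passages through a tube around the corresponding part of the limit set. Another approach uses the Graf partition of configuration space (see \cite[Section~5.1]{Knauf}). The proof in \cite{DQ}, modelled on Sperling's, also chooses a decomposition with the fewest clusters, now among the recurrent Graf decompositions. It shows that this choice stabilises as the scale decreases, compares two scales to find a local maximum of the moment of inertia of the centres, and bounds their kinetic energy from that maximum.

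We make the opposite choice and take a limit configuration with the \emph{most} clusters. All nearby limit configurations then have exactly the same clusters, so they are determined by the cluster centres. These centres have bounded acceleration and therefore move almost along straight lines in the time that remains. Since the limit configurations lie on a sphere, the theorem follows at once (Theorem~\ref{thm:zeipel}). The limit set and the cancellation of forces inside a cluster come from the classical proof, and nearly straight motion between close encounters is a familiar feature of singular orbits \cite{SaariXia}. To our knowledge, the choice of limit point and the resulting midpoint argument are new.

We go on to reprove the other principal results of \cite{DQ}. One two-sided form of the integrated Lagrange--Jacobi identity gives both Painlev\'e's theorem and the energy bound in a few lines (Theorems~\ref{thm:painleve} and~\ref{thm:energy}). In the blow-up, one argument keeps the shape of an attractive cluster away from secondary collisions and shows that its velocity tends to zero (Proposition~\ref{prop:blowup}). Finally, we deduce improbability directly from the integrability of the kinetic energy and Liouville's theorem (Theorem~\ref{thm:null}). No result from the papers above is used without proof.

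\section{Setting and Notation}

\subsection{Solutions and clusters}

The forces $F_i$ are bounded and measurable. A solution is a collision-free $C^1$ curve with locally Lipschitz velocity that satisfies \eqref{eq:motion} almost everywhere. Statements involving accelerations are understood in the same sense. Until Section~\ref{sec:null} we fix a solution on $[0,T)$ with $T<\infty$. Limits are taken as $t\uparrow T$, and constants may depend on the solution. We write $u\sim v$ if $u/v\to1$, and $u\asymp v$ if $u/v$ eventually lies between two positive constants.

\begin{definition}
A \textbf{cluster} is a non-empty set $C\subseteq\{1,\dots,n\}$. It is \textbf{isolated} if $\inf_t|q_i(t)-q_j(t)|>0$ for all $i\in C$ and $j\notin C$. The \textbf{final clusters} are the connected components of the graph whose edges are the pairs with $\liminf|q_i-q_j|=0$.
\end{definition}

Final clusters were introduced by Quaschner, and this is their description in \cite{DQ}. Every final cluster is isolated, as is the set of all bodies.

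\subsection{Internal coordinates}

A cluster $C$ has mass $m_C=\sum_{i\in C}m_i$ and centre $q_C=m_C^{-1}\sum_{i\in C}m_iq_i$. Its \textbf{internal configuration} $x=(q_i-q_C)_{i\in C}$ lies in the Euclidean space
\[
  X_C=\Big\{y\in(\R^d)^C \Bigm| \sum_{i\in C}m_iy_i=0\Big\},\qquad
  \ip{y}{z}=\sum_{i\in C}m_i\,y_i\cdot z_i .
\]
The norm $\norm{\cdot}$ and the gradient $\nabla$ refer to this inner product. The internal moment of inertia and the internal kinetic, potential and total energies are
\[
  J_C=\tfrac12\norm{x}^2,\qquad K_C=\tfrac12\norm{\dot x}^2,\qquad
  V_C(x)=\sum_{i<j\in C}\frac{Z_{ij}}{|x_i-x_j|^\alpha},\qquad h_C=K_C+V_C(x).
\]
We write $J$, $K$, $h$ when the cluster is clear. The time $T$ is \textbf{singular} for an isolated cluster if $(x,\dot x)$ has no limit in the collision-free phase space. (From such a limit the internal motion could be continued.)

\begin{lemma}\label{lem:centre}
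For every $\delta>0$, the acceleration $\ddot q_D$ of a cluster $D$ is bounded on the set of times at which $|q_i-q_j|\ge\delta$ for all $i\in D$, $j\notin D$.
\end{lemma}

\begin{proof}
Sum the equations of motion over $i\in D$. The forces between members of $D$ cancel in pairs, and all other forces are bounded at those times.
\end{proof}

In particular, for an isolated cluster $C$ both $q_C$ and $\dot q_C$ converge, and
\begin{equation}\label{eq:internal}
  \ddot x=-\nabla V_C(x)+f(t)\qquad\text{with $f$ bounded.}
\end{equation}
By homogeneity $\ip{x}{\nabla V_C(x)}=-\alpha V_C(x)$. So \eqref{eq:internal} gives the energy balance and the Lagrange--Jacobi identity,
\begin{equation}\label{eq:LJ}
  \dot h=\ip{\dot x}{f},\qquad \ddot J=(2-\alpha)K+\alpha h+\ip{x}{f}.
\end{equation}

\section{Limits and bounds for isolated clusters}

\subsection{A Preliminary Lemma}

The following is a two-sided version of an estimate in \cite[Section~3.1]{DQ}. It is needed only for the consequences of von Zeipel's theorem.

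\begin{lemma}\label{lem:virial}
Let $C$ be isolated and put $S(t)=1+\int_0^tK$. Then, on $[0,T)$,
\begin{equation}\label{eq:virial}
  \norm{x}+|h|=O(\sqrt S),\qquad \dot J=(2-\alpha)S+O(\sqrt S).
\end{equation}
In particular, $J$ has a limit in $[0,\infty]$.
\end{lemma}

\begin{proof}
Cauchy--Schwarz gives $\int_0^t\norm{\dot x}\le\sqrt{2TS(t)}$. As $\dot h=O(\norm{\dot x})$, the first estimate follows. Hence $\ddot J=(2-\alpha)K+O(\sqrt S)$, and integration gives the second because $S\ge1$ is non-decreasing. It follows that $\dot J\ge-M$ for some constant $M$, so $J+Mt$ is monotone.
\end{proof}

\subsection{Von Zeipel's Theorem for Subsystems}

\begin{remark}[General potentials]\label{rem:general}
In \cite{DQ} the next theorem is proved for arbitrary pair potentials $V_{ij}(q_i-q_j)$ that are bounded, together with their gradients, outside every neighbourhood of the origin. Our proof has the same scope. It uses the equations of motion only through Lemma~\ref{lem:centre}, whose proof applies unchanged to these potentials.
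\end{remark}

\begin{theorem}[von Zeipel for subsystems]\label{thm:zeipel}
Let $C$ be an isolated cluster for which $J$ has a finite limit. Then $x(t)$ converges to a point $a\in X_C$. If $T$ is singular for $C$, then $a_i=a_j$ for some $i\ne j$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the set of limit points of $x(t)$ as $t\uparrow T$. Since $\norm{x(t)}$ has a finite limit $R$, the set $\Omega$ is non-empty and all its points have norm $R$. Call a pair $i\neq j$ a \emph{coincidence} of $y\in X_C$ if $y_i=y_j$, and choose $a\in\Omega$ with the fewest coincidences.

Divide $C$ into groups, with $i$ and $j$ in the same group when $a_i=a_j$. Let $P\colon X_C\to X_C$ be the linear map that moves every body to the centre of mass of its group. Let $B$ be a closed ball centred at $a$, so small that every coincidence of a point of $B$ is a coincidence of $a$. Then:
\begin{enumerate}[(a)]
  \item \emph{$Py=y$ for all $y\in\Omega\cap B$.} Indeed, the coincidences of $y$ are among those of $a$ and are no fewer in number. So they are the same, and $y$ is constant on each group.
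  \item \emph{There is a constant $M$ with $\norm{P\ddot x(t)}\le M$ whenever $x(t)\in B$.} Indeed, $(Px)_i=q_D-q_C$, where $D$ is the group of $i$. Distinct groups are uniformly separated on the compact set $B$, and $C$ is isolated, so Lemma~\ref{lem:centre} applies to $D$ and to $C$.
\end{enumerate}

Suppose that $x(t)$ does not converge to $a$. After shrinking $B$, we may assume that $x(t)\notin B$ at times arbitrarily close to $T$. Choose $s_k\uparrow T$ with $x(s_k)$ in the interior of $B$ and $x(s_k)\to a$. Let $t_k\in(s_k,T)$ be the first later time at which $x$ reaches $\partial B$, and let $u_k=(s_k+t_k)/2$. Along a subsequence, $x(t_k)\to b$ and $x(u_k)\to c$. Here $b,c\in\Omega\cap B$, and $b\ne a$ because $b\in\partial B$. By (b) and Taylor's formula at $u_k$,
\[
  \norm{Px(s_k)+Px(t_k)-2Px(u_k)}\le\tfrac14M(t_k-s_k)^2\longrightarrow0 .
\]
By (a), this says that $a+b=2c$. But then $\norm{c}^2=R^2-\frac14\norm{a-b}^2<R^2$, although $c\in\Omega$. Hence $x(t)\to a$.

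If $a$ has no coincidences, every body of $C$ is an isolated cluster by itself. Then $\ddot x$ is bounded by Lemma~\ref{lem:centre}, so $\dot x$ converges too and $T$ is not singular for $C$.
\end{proof}

From here on the potential is that of \eqref{eq:motion}.

\begin{corollary}\label{cor:final}
For a final cluster, either $J\to0$ or $J\to\infty$.
\end{corollary}

\begin{proof}
The limit exists by Lemma~\ref{lem:virial}. If it is finite, then $x\to a$, and $a_i=a_j$ along every edge of the connected graph that defines the cluster. All $a_i$ are therefore equal, and $\sum m_ia_i=0$ gives $a=0$.
\end{proof}

\subsection{Painlev\'e's Theorem for Subsystems}

The two-sided estimate \eqref{eq:virial} replaces the analysis of record times in \cite[Section~3.3]{DQ}.

\begin{theorem}[Painlev\'e for subsystems]\label{thm:painleve}
If $C$ is a final cluster with at least two bodies, then
\[
  \min_{i\ne j\in C}|q_i(t)-q_j(t)|\longrightarrow0 .
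\]
If $J$ is unbounded, then moreover $V_C(x)\sim-K\to-\infty$.
\end{theorem}

\begin{proof}
The case $J\to0$ is clear, so by Corollary~\ref{cor:final} we may assume $J\to\infty$. Then \eqref{eq:virial} shows that $S\to\infty$ and that, for some $\gamma>0$ and all late times,
\[
  \norm{\dot x}\ge\dot J/\norm{x}\ge\gamma\sqrt S .
\]
Thus $K\ge\gamma^2S/2$, whereas $h=O(\sqrt S)$. Hence $V_C(x)=h-K\sim-K\to-\infty$, which forces the smallest distance in $C$ to tend to zero.
\end{proof}

\subsection{Bounds on the internal energy}

The bound on $h$ below is that of \cite[Section~3.4]{DQ}, and we use the same reduction to total collisions; see also \cite{Sperling72}. For the whole system without forcing, the integrability of $K$ is proved in \cite{FK}.

\begin{theorem}\label{thm:energy}
Let $C$ be an isolated cluster for which $J$ has a finite limit. Then $\int_0^TK<\infty$, and $h$ is bounded and converges.
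\end{theorem}

\begin{proof}
Suppose first that $J\to0$. If $S$ were unbounded, \eqref{eq:virial} would give $\dot J\to+\infty$, which is impossible for a non-negative function that tends to zero. So $K$ is integrable.

In general $x\to a$ by Theorem~\ref{thm:zeipel}. Each group $D$ of bodies with a common value of $a_i$ is isolated and has $J_D\to0$. So $K_D$ is integrable and $\dot q_D$ is bounded. Therefore every $\dot q_i$ with $i\in C$ is square integrable, and $K$ is integrable. By \eqref{eq:LJ}, so is $\dot h$.
\end{proof}

\section{Asymptotics of a colliding cluster}\label{sec:asymptotics}

In this section $C$ is an isolated cluster of at least two bodies with $J\to0$. It is called \textbf{attractive} if $Z_{ij}<0$ for all pairs in $C$. Put $\beta=1+\alpha/2$. As in \cite[Section~4]{DQ}, we use McGehee's variables \cite{McGehee74}
\[
  r=\norm{x},\qquad Q=x/r,\qquad \nu=r^{\alpha/2}\dot r,\qquad
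  \omega=r^{\alpha/2}\dot x-\nu Q,\qquad \tau=\int_0^tr^{-\beta}.
\]
Here $\norm{Q}=1$ and $\ip{Q}{\omega}=0$. Let $[0,\tau^+)$ be the range of $\tau$, and let a prime denote $d/d\tau$. The zeros of
\[
  G(Q)=\nabla V_C(Q)+\alpha V_C(Q)\,Q
\]
on the unit sphere are the normalised \textbf{central configurations}.

The definitions give $r'=\nu r$ and $Q'=\omega$. As $h$ is bounded by Theorem~\ref{thm:energy},
\begin{equation}\label{eq:energy}
  \tfrac12\big(\nu^2+\norm{\omega}^2\big)+V_C(Q)=r^\alpha h=O(r^\alpha).
\end{equation}
By \eqref{eq:internal}, the vector $w=r^{\alpha/2}\dot x=\nu Q+\omega$ satisfies $w'=\frac\alpha2\nu w-\nabla V_C(Q)+r^{\alpha+1}f$. We differentiate $\nu=\ip{Q}{w}$ and $\omega=w-\nu Q$, and use \eqref{eq:energy} in the first of these, to obtain
\begin{align}
  \nu'&=\big(1-\tfrac\alpha2\big)\norm{\omega}^2+O(r^\alpha),\label{eq:nu}\\
  \omega'&=-G(Q)-\big(1-\tfrac\alpha2\big)\nu\omega-\norm{\omega}^2Q+O(r^{\alpha+1}).\label{eq:omega}
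\end{align}

The next proof combines two classical devices. One is to multiply the Lagrange--Jacobi identity by $\dot J$, as in the theory of total collapse \cite{Wintner}. The other is Barb\u{a}lat's observation \cite{Barbalat} that an integrable Lipschitz function on $[0,\infty)$ tends to zero.

\begin{proposition}\label{prop:blowup}
Assume that $\limsup V_C(Q)<0$.
\begin{enumerate}[(i)]
  \item We have $\tau^+=\infty$, and there is $\nu_0>0$ with $\nu\to-\nu_0$ and $r=e^{-(\nu_0+o(1))\tau}$.
  \item If $Q$ remains in a compact collision-free set, then
  \[
    \omega\to0,\qquad V_C(Q)\to-\tfrac12\nu_0^2,\qquad G(Q)\to0 .
  \]
  In particular, $Q$ approaches the set of central configurations.
\end{enumerate}
For an attractive cluster, both assumptions on $Q$ hold automatically.
\end{proposition}

In the language of the blow-up, (ii) says that the limit set of $(r,Q,\nu,\omega)$ is a non-empty compact set of rest points on the collision manifold.

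\begin{proof}
Mutual distances are bounded on the unit sphere, so an attractive cluster has $\sup V_C(Q)<0$. Part (i) therefore applies to it.

(i) Insert $K=h-r^{-\alpha}V_C(Q)$ in \eqref{eq:LJ}. Since $h$ is bounded and $r\to0$, there is $\gamma>0$ such that $2\ddot J\ge(2-\alpha)\gamma^2r^{-\alpha}$ at all late times. There $J$ is positive, convex and tends to zero, so $\dot J=r\dot r<0$. Hence
\[
  \frac{d}{dt}\big(\dot J^2-\gamma^2r^{2-\alpha}\big)
  =\dot J\,\big(2\ddot J-(2-\alpha)\gamma^2r^{-\alpha}\big)\le0 .
\]
The function being differentiated has a non-negative lower limit at $T$, so it is non-negative at all late times. This means that $\nu=r^{\alpha/2-1}\dot J\le-\gamma$.

By $r'=\nu r$, the radius decays at least exponentially in $\tau$, and so the error term in \eqref{eq:nu} is integrable. As $\nu$ is bounded above, integrating \eqref{eq:nu} shows first that
\begin{equation}\label{eq:L2}
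  \int_0^{\tau^+}\norm{\omega}^2\,d\tau<\infty,
\end{equation}
and then that $\nu$ has a finite limit $-\nu_0\le-\gamma$. Finally, $\log r\to-\infty$ while $(\log r)'=\nu\to-\nu_0$. Thus $\tau^+=\infty$ and $\log r\sim-\nu_0\tau$.

(ii) Assume either that $Q$ remains in a compact collision-free set or that $C$ is attractive. In both cases there is a compact collision-free set that contains $Q$ \emph{whenever $\norm{\omega}\le1$}. In the attractive case this is because \eqref{eq:energy} bounds $V_C(Q)$ at those times, and all terms of $V_C$ have the same sign. By \eqref{eq:omega}, $\omega'$ is bounded at those times. So $\min\{\norm{\omega}^2,1\}$ is Lipschitz in $\tau$. It is integrable by \eqref{eq:L2}, and therefore $\omega\to0$. In particular, $Q$ remains in a compact collision-free set in the attractive case as well.

Now \eqref{eq:energy} gives $V_C(Q)\to-\nu_0^2/2$, and \eqref{eq:omega} becomes $\omega'=-G(Q)+o(1)$. On $[\tau,\tau+1]$ the shape $Q$ varies by $o(1)$, and $G$ is uniformly continuous on the compact set. Integration over this interval gives $G(Q(\tau))=\omega(\tau)-\omega(\tau+1)+o(1)\to0$.
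\end{proof}

The rates in the original time now follow as in \cite{DQ}. Let $L=\sum_{i\in C}m_i\,x_i\wedge\dot x_i$ be the internal angular momentum.

\begin{corollary}
Write $s=T-t$. If $\limsup V_C(Q)<0$, then
\[
  r\sim(\beta\nu_0s)^{\frac{2}{2+\alpha}},\qquad J\sim\tfrac12(\beta\nu_0s)^{\frac{4}{2+\alpha}} .
\]
If in addition $Q$ remains in a compact collision-free set, then for all $i\ne j$ in $C$
\begin{gather*}
  |q_i-q_j|\asymp r,\qquad |\dot q_i-\dot q_j|\asymp r^{-\alpha/2},\qquad
  K\sim-V_C(x)\sim\tfrac12\nu_0^2r^{-\alpha},\\
  h(t)-\lim h=O\big(s^{\frac{2}{2+\alpha}}\big),\qquad L=O\big(s^{\frac{4+\alpha}{2+\alpha}}\big).
\end{gather*}
All these statements hold for an attractive cluster.
\end{corollary}

\begin{proof}
The first two follow from $\frac{d}{dt}r^\beta=\beta\nu\to-\beta\nu_0$. The next three follow from $x=rQ$ and $\dot x=r^{-\alpha/2}(-\nu_0Q+o(1))$, together with $V_C(Q)\to-\nu_0^2/2$. Further, $\dot h=O(\norm{\dot x})=O(s^{1/\beta-1})$. The pair forces are central, so $\dot L=\sum m_i\,x_i\wedge f_i=O(s^{1/\beta})$, and $L=O(r^{1-\alpha/2})\to0$. Integrating $\dot h$ and $\dot L$ over $[t,T)$ gives the last two.
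\end{proof}

\section{Application to the measure of the collision orbits}\label{sec:null}

Fix the forces $F_i$ on $[0,\infty)$. For an initial condition $z=(q(0),\dot q(0))$, let $[0,T(z))$ be the maximal forward interval of existence and let $\Phi_t(z)$ be the state at time $t$. The vector field is smooth in the phase variables and has zero divergence. By Liouville's theorem, the injective map $\Phi_t$ preserves Lebesgue measure $\lambda$ on its domain. Put
\[
  \operatorname{Coll}=\{z\mid T(z)<\infty\text{ and $q$ is bounded on }[0,T(z))\}.
\]

Like Saari \cite{Saari71,Saari73}, we apply volume preservation to small sets that every collision orbit must visit. Like Fleischer and Knauf \cite{FK}, we use the integrability of the kinetic energy in place of asymptotics. The restriction to a shell of bounded internal energy is taken from \cite[Section~5]{DQ}. The simplification comes from measuring the \emph{time spent} in these sets, so that no transverse surface has to be constructed.

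\begin{theorem}[Improbability of collisions]\label{thm:null}
If $d\ge2$, then $\operatorname{Coll}$ has measure zero, for all real coefficients $Z_{ij}$.
\end{theorem}

\begin{proof}
Let $z\in\operatorname{Coll}$. Lemma~\ref{lem:virial} and Theorem~\ref{thm:zeipel}, applied to the set of all bodies, show that $q(t)$ converges and that at least two bodies have the same limit. Let $\cC$ be the partition of the bodies according to their limits. Each $C\in\cC$ is isolated and has $J_C\to0$.

Use as linear coordinates the centres $y=(q_C)_{C\in\cC}$ and the collection of all internal configurations, which we now denote by $x\in\bigoplus_{C\in\cC}X_C$. This space has dimension
\[
  \ell=d\,(n-|\cC|)\ge2 .
\]
Put $v=\dot x$ and $H=\sum_Ch_C=\frac12\norm{v}^2+\sum_CV_C(x)$. Along the orbit $x\to0$, and $y$ and $\dot y$ are bounded. By Theorem~\ref{thm:energy}, $H$ is bounded and $\int_0^{T(z)}\norm{v}^2<\infty$. By countable subadditivity, it suffices to fix $\cC$ and $A\in\N$ and to treat the set $E$ of those $z\in\operatorname{Coll}$ with partition $\cC$ for which $T(z)\le A$ and $|H|,|y|,|\dot y|\le A$ along the orbit.

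Fix $\eta>0$, and for $\epsilon>0$ consider the subset of phase space
\[
  W_\epsilon=\big\{\norm{x}\le\eta\sqrt\epsilon,\quad \norm{v}\le1/\sqrt\epsilon,\quad |H|,|y|,|\dot y|\le A\big\}.
\]
For fixed $x$, the condition $|H|\le A$ confines $\kappa=\frac12\norm{v}^2$ to an interval of length $2A$. The radial volume element in $v$ is $\norm{v}^{\ell-2}d\kappa$. Since $\ell\ge2$,
\begin{equation}\label{eq:volume}
  \lambda(W_\epsilon)\le M\,(\eta\sqrt\epsilon)^{\ell}\,(1/\sqrt\epsilon)^{\ell-2}=M\eta^\ell\epsilon ,
\end{equation}
with $M$ independent of $\eta$ and $\epsilon$.

For any initial condition $z$, let $\theta_\epsilon(z)$ be the measure of the set of times $0\le t<\min\{A,T(z)\}$ with $\Phi_t(z)\in W_\epsilon$. By the theorems of Tonelli and Liouville and by \eqref{eq:volume},
\begin{equation}\label{eq:sojourn}
  \int\theta_\epsilon\,d\lambda=\int_0^A\lambda\big(\Phi_t^{-1}(W_\epsilon)\big)\,dt\le AM\eta^\ell\epsilon .
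\end{equation}

Now let $z\in E$ and $T=T(z)$, and put $e(\epsilon)=\int_{T-\epsilon}^T\norm{v}^2$, which tends to zero with $\epsilon$. Since $x\to0$, Cauchy--Schwarz gives $\norm{x}\le\sqrt{\epsilon\,e(\epsilon)}$ on $[T-\epsilon,T)$. By Chebyshev's inequality, the times in this interval with $\norm{v}>1/\sqrt\epsilon$ have measure at most $\epsilon\,e(\epsilon)$. So $\theta_\epsilon(z)\ge\epsilon\,(1-e(\epsilon))$ as soon as $e(\epsilon)\le\eta^2$.

Thus $E$ is contained in the measurable set on which $\liminf_{k\to\infty}k\,\theta_{1/k}\ge1$. By Fatou's lemma and \eqref{eq:sojourn}, that set has measure at most $AM\eta^\ell$. As $\eta$ was arbitrary, $E$ has measure zero.
\end{proof}

\begin{remark}
The improbability statement of \cite{DQ} is the case $Z_{ij}\le0$, $F_i=0$. A restriction on the dimension enters its proof as well, and is unavoidable, since two attracting bodies on a line collide for an open set of initial conditions. We have used only $\ell\ge2$. For $d=1$ the proof therefore covers every collision other than a single binary one.
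\end{remark}

\section{Conclusion}

Von Zeipel's theorem needs two facts: the centre of a separated cluster has bounded acceleration, and a sphere does not contain the midpoint of a chord. A limit point with the fewest coincidences lets one use both inside a single ball. Homogeneity of the potential enters only afterwards. It yields \eqref{eq:virial}, and with it Painlev\'e's theorem and the integrability of the kinetic energy at a collision. The asymptotics and the improbability of collisions then follow independently of each other.

We have not reconstructed the Poincar\'e surfaces of \cite{DQ}, which Theorem~\ref{thm:null} does not need. That method has other uses. It gives improbability on each individual energy surface in \cite{FK}, and it applies in \cite{Quaschner} to certain non-collision singularities. For the latter, \eqref{eq:virial} shows that the kinetic energy is not integrable, so the argument of Section~\ref{sec:null} does not apply.

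\end{document}
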